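\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\La}{\overline{\Lambda}}
\newcommand{\db}{\overline{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Der}{\operatorname{Der}}

\begin{document}
\title[The Homotopy Associative Algebra of a Foliation]{A Short Construction of the Strong Homotopy Associative Algebra of a Foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Vitagliano, longitudinal forms on a foliated manifold with values in normal differential operators form an $A_\infty$-algebra, which contains the strong homotopy Lie-Rinehart algebra of the foliation. I give a short proof of this theorem, including the description of the highest order components of the operations. The idea is to count longitudinal derivatives twice. The required contraction is then obtained by inverting one operator, and an immediate induction shows that the $k$-th operation lowers the order by at least $2k-4$. For $k>4$ this improves the original estimate.
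\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be an involutive distribution on a smooth manifold $M$, and let $\La$ be the differential graded (DG) algebra of forms along $C$. One regards $\La$ as a substitute for the functions on the space of leaves. The corresponding substitutes for vector fields and differential operators are the complexes $\X$ and $\D$ of $\La$-valued normal vector fields and normal differential operators. The first is a strong homotopy Lie-Rinehart algebra, or $LR_\infty$-algebra \cite{V1}. In \cite{V2} Vitagliano proved that it embeds in a strictly unital $A_\infty$-algebra structure $\{\alpha_k\}$ on $\D$. He also proved that $\alpha_k$ lowers the order by at least $k-1$ for $k\geq3$, and that the component lowering it by exactly $k-1$ vanishes for $k>3$, and he gave formulas for the leading components of $\alpha_2$ and $\alpha_3$.

The $A_\infty$-structure is transferred from the DG algebra $\E$ of differential operators on $\La$. So there are two things to do: contract $\E$ onto $\D$, and control the transferred operations. In \cite{V2} the contraction is built on derivations, extended to their symmetric algebra, moved to $\E$ by Poincar\'e-Birkhoff-Witt (PBW) isomorphisms and corrected by the Perturbation Lemma. The perturbed projection and differential must then be identified with the canonical ones. Chen, Xiang and Xu \cite{CXX} gave a detailed proof along these lines, and Sti\'enon, Vitagliano and Xu \cite{SVX} extended the method to Lie pairs. To my knowledge, the orders of the operations are studied only in \cite{V2}. There the naive estimate for $\alpha_k$ is $2-k$, and each improvement comes from a cancellation among leading or subleading terms.

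In this paper I do both things with one filtration. Choose a distribution $V$ complementary to $C$. Give weight $1$ to derivatives along $V$, weight $2$ to derivatives along $C$, and weight $0$ to all algebraic operators, insertions included. The leading part of the differential of $\E$ is then just a Koszul differential. Its homotopy lifts to an operator $\kappa$ on $\E$, whose ``Laplacian'' is invertible on the kernel of the canonical projection $\E\to\D$. This gives the contraction directly. The homotopy trades a derivative along $C$ for an insertion, so it lowers the weight by $2$. Since $\alpha_k$ contains $k-2$ homotopies, it lowers the order by $2k-4$. No cancellation is needed.

The ingredients have earlier sources. The connections, the PBW map and the Koszul homotopy are those of \cite{V2}, and the resulting $A_\infty$-algebra is the very same (Remark \ref{same}). The weight is the Heisenberg filtration of a filtered manifold, see e.g.\ \cite{DH}; it also resembles Fedosov's rule that $\hbar$ has degree two \cite{F}. Inverting a Laplacian to get a homotopy, and then an $A_\infty$-algebra, is the method of Calderbank and Diemer for BGG sequences \cite{CD}. For polynomial inverses in that setting see \v{C}ap and Sou\v{c}ek \cite{CS}. What I believe to be new is the use of this filtration in the present problem, and the resulting estimate.

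There are three sections. The first recalls homotopy transfer, which is the only result I quote beyond basic facts on connections and principal symbols, and contains an algebraic lemma producing contractions. The second sets up symbols and weights on a foliated manifold. In the third I state and prove the theorem. One numerical coefficient comes out differently from \cite{V2}, and Remark \ref{coef} explains why it has to.

\subsection{Conventions and notations}
Commutators and linearity are meant in the graded sense. In the exponent of a sign $(-)$, an element stands for its degree. Repeated indices are summed, and round brackets on indices denote the average over permutations. The set of $(\ell,m)$-unshuffles is $S_{\ell,m}$, and $\chi(\sigma,\boldsymbol{x})$ is the Koszul sign of a permutation $\sigma$ of $\boldsymbol{x}=(x_1,\ldots,x_k)$ multiplied by its signature. The skew-symmetrization of a $k$-linear map $\alpha$ is
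\[
(\mathsf{A}\alpha)(x_1,\ldots,x_k):=\sum_{\sigma\in S_k}\chi(\sigma,\boldsymbol{x})\,\alpha(x_{\sigma(1)},\ldots,x_{\sigma(k)}).
\]
Sign conventions for $A_\infty$-algebras are those of \cite{M,V2}. Tensor products over $C^\infty(M)$ are written $\otimes_M$.

\section{Algebraic Preliminaries}

\subsection{Homotopy Transfer}
\emph{Contraction data} for a complex $(\K,\delta)$ over a complex $(\underline{\K},\underline{\delta})$ consist of cochain maps $p:\K\to\underline{\K}$, $j:\underline{\K}\to\K$ and a degree $-1$ map $h:\K\to\K$ with
\[
pj=\id,\qquad[\delta,h]=\id-jp,\qquad h^2=0,\quad hj=0,\quad ph=0 .
\]
If $\K$ is a DG algebra, put $\gamma_1:=-j$ and, for $k\geq2$, put $\gamma_k:=h\beta_k$, where
\begin{equation}\label{rec}
\beta_k(x_1,\ldots,x_k):=\sum_{\ell+m=k}(-)^{\ell-1+(m-1)(x_1+\cdots+x_\ell)}\gamma_\ell(x_1,\ldots,x_\ell)\,\gamma_m(x_{\ell+1},\ldots,x_k).
\end{equation}

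\begin{theorem}[Homotopy Transfer, {\cite[Section 3]{M}}]\label{HTT}
The operations $\alpha_1:=\underline{\delta}$ and $\alpha_k:=p\beta_k$, $k\geq2$, are an $A_\infty$-algebra structure on $\underline{\K}$.
\end{theorem}

If $\K$ is a DG Lie algebra, the \emph{transferred brackets} are $\lambda_1:=\underline{\delta}$ and $\lambda_k:=p\phi_k$, where $\psi_1:=-j$, $\psi_k:=h\phi_k$ and
\[
\phi_k(\boldsymbol{x}):=\frac12\sum_{\ell+m=k}\sum_{\sigma\in S_{\ell,m}}\chi(\sigma,\boldsymbol{x})(-)^{\ell-1+(m-1)u}\,[\psi_\ell(x_{\sigma(1)},\ldots),\psi_m(x_{\sigma(\ell+1)},\ldots)].
\]
Here $u$ is the total degree of $x_{\sigma(1)},\ldots,x_{\sigma(\ell)}$, and the factor $\frac12$ gives $\lambda_2=p[j\,\cdot,j\,\cdot]$. The following complements to Theorem \ref{HTT} are standard.

\begin{lemma}\label{compl}
Let $\K$ be a DG algebra.
\begin{enumerate}
\item If $\K$ is unital and $jp1=1$, then $p1$ is a strict unit.
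\item A DG $\K$-module $\mathcal{M}$ is an $A_\infty$-module over $\underline{\K}$, with $\mu_1$ its differential and $\mu_k(x_1,\ldots,x_{k-1}|\omega)=(-)^{k-1}\gamma_{k-1}(x_1,\ldots,x_{k-1})\,\omega$ for $k\geq2$.
\item The $\mathsf{A}\alpha_k$ are the brackets transferred from the commutator of $\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let one entry be $p1$. Then $\beta_2$ is $j$ of the other entry, so $\alpha_2$ is that entry and $\gamma_2=0$. By induction, for $k\geq3$ the only terms surviving in \eqref{rec} are of the form $\pm\gamma_{k-1}$. They lie in the image of $h$, so $\gamma_k=0$ and $\alpha_k=0$.

(2) Apply Theorem \ref{HTT} to $\K\oplus\mathcal{M}$, with product $(x,\omega)(x',\omega')=(xx',x\omega')$ and with $p=j=\id$, $h=0$ on $\mathcal{M}$.

(3) Skew-symmetrizing \eqref{rec} gives a sum over unshuffles of signed products $\mathsf{A}\gamma_\ell\,\mathsf{A}\gamma_m$. If the two blocks have total degrees $u,v$, exchanging them multiplies the sign by $-(-)^{(u+1-\ell)(v+1-m)}$. So the terms pair up into commutators, and $\mathsf{A}\beta_k=\phi_k$ by induction.
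\end{proof}

\subsection{Contractions from Laplacians}

\begin{lemma}\label{lap}
Let $p:\K\to\underline{\K}$ be a surjective cochain map, and let $\kappa:\K\to\K$ have degree $-1$, with $\kappa^2=0$ and $p\kappa=0$. Suppose that $N:=[\delta,\kappa]$ restricts to a bijection of $\ker p$, with inverse $G$. Then
\[
h:=G\kappa,\qquad jp:=\id-GN
\]
define contraction data $(p,j,h)$. They are the only ones with projection $p$ such that $\kappa j=0$ and $\kappa h=0$.
\end{lemma}

\begin{proof}
The operator $N$ takes values in $\ker p$. It commutes with $\delta$ and $\kappa$, which preserve $\ker p$, so $G$ commutes with them too. Hence $[\delta,h]=GN$, which is a projection onto $\ker p$. Thus $j$ is a well defined cochain map, $pj=\id$ and $ph=0$. Moreover, $\kappa h=G\kappa^2=0$ and $\kappa jp=\kappa-GN\kappa=0$. Applying $G$ gives $h^2=0$ and $hj=0$.

If $(p,j',h')$ are contraction data with $\kappa j'=0$ and $\kappa h'=0$, then
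\[
\kappa=\kappa(j'p+\delta h'+h'\delta)=\kappa\delta h'=Nh'.
\]
Since $ph'=0$, this gives $h'=h$, and then $j'=j$.
\end{proof}

\section{Geometric Preliminaries}

\subsection{Differential Operators on a Foliated Manifold}
Let $C\subset TM$ be involutive of rank $n$, and let $\La=\Gamma(\wedge^\bullet C^\ast)$, with differential $\db$. Denote by $\E$ the DG algebra of differential operators on $\La$, with differential $\delta=[\db,\cdot\,]$. I regard its elements as differential operators on the vector bundle $\wedge^\bullet C^\ast$, and \emph{order} is meant in this sense. Thus insertions have order $0$.

Choose coordinates $(x^i,u^a)$ such that the $\partial_i=\partial/\partial x^i$ span $C$. Let $\iota_i$ be the insertion of $\partial_i$, and let $\partial_i$ act on $\La$ by differentiating coefficients, so that $\db=\db x^i\,\partial_i$.

Let $\mathcal{D}$ be the algebra of scalar differential operators on $M$, and put
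\[
\overline{\mathcal{D}}:=\mathcal{D}/\mathcal{D}\circ\Gamma(C),\qquad\D:=\La\otimes_M\overline{\mathcal{D}},\qquad\X:=\La\otimes_M\Gamma(TM/C)\subset\D .
\]
So $\D$ consists of operators $C^\infty(M)\to\La$ modulo sums of operators $\square\circ X$ with $X\in\Gamma(C)$. Its Chevalley-Eilenberg differential $\db_{\mathcal{D}}$ is left composition with $\db$. It is filtered by the spaces $\D_r$ of classes of order at most $r$. Locally $\overline{\mathcal{D}}$ is free on the monomials in the $\partial/\partial u^a$, so the associated graded of $\D$ is $\La\otimes_M\Gamma(S^\bullet(TM/C))$.

The \emph{canonical projection} $p:\E\to\D$ restricts an operator to $C^\infty(M)$ and takes its class. It is $\La$-linear, and its kernel is a left ideal containing $\db$. Hence $p\delta\square=p(\db\circ\square)=\db_{\mathcal{D}}p\square$, i.e., $p$ is a cochain map.

\subsection{Adapted Connections and Symbols}
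Fix a complement $V\simeq TM/C$ of $C$, and write $X=CX+\overline{X}$ for the decomposition of a vector field. The curvature of $V$ is $R(X,Y):=C[\overline{X},\overline{Y}]$. Locally $V$ is spanned by fields $V_a=\partial/\partial u^a+V_a^i\partial_i$, and $[V_a,V_b]=R^i_{ab}\partial_i$.

Fix a connection $\nabla$ on $TM$ which preserves $C$ and $V$ and has torsion $-R$. These are the \emph{torsion-quasi-free adapted connections} of \cite{V2}. Any torsion-free connection $\tilde\nabla$ yields one:
\[
\nabla_XY:=\overline{\tilde\nabla_{\overline{X}}\overline{Y}+[CX,\overline{Y}]}+C\big(\tilde\nabla_{CX}CY+[\overline{X},CY]\big).
\]
The torsion condition forces $\nabla_YX=C[Y,X]$ for $Y\in\Gamma(V)$ and $X\in\Gamma(C)$. Since $[V_a,\Gamma(C)]\subset\Gamma(C)$, the operator $\nabla_a:=\nabla_{V_a}$ on $\La$ is the Lie derivative along an infinitesimal symmetry of the foliation, so it commutes with $\db$. Therefore
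\begin{equation}\label{gen}
\delta\nabla_a=0,\qquad\delta\partial_i=0,\qquad\delta\iota_i=\partial_i,\qquad\delta\omega=\db\omega\quad(\omega\in\La).
\end{equation}

For a contravariant $m$-tensor $T$, possibly with coefficients in $\La$, let $\nabla_T\in\E$ be the contraction of $T$ with the $m$-th iterated covariant derivative. Thus
\begin{equation}\label{iter}
\nabla_X\circ\nabla_T=\nabla_{X\otimes T}+\nabla_{\nabla_XT}.
\end{equation}
Let $\Sy:=\La\otimes_M\Gamma(\wedge^\bullet C\otimes S^\bullet TM)$. Locally this is the graded commutative algebra $\La[\theta,z,y]$, where $\theta_i$ is $\partial_i\in\wedge^1C$, of degree $-1$, and $z_i,y_a$ are $\partial_i,V_a\in S^1TM$, of degree $0$. Define the PBW map
\[
Q:\Sy\longrightarrow\E,\qquad Q(\omega\,\theta_{i_1}\cdots\theta_{i_m}P):=\omega\,\iota_{i_1}\cdots\iota_{i_m}\nabla_P ,
\]
where the product of vector fields in $S^\bullet TM$ is identified with their averaged tensor product. The operators $\omega\,\iota_{i_1}\cdots\iota_{i_m}$ identify $\La\otimes_M\Gamma(\wedge^\bullet C)$ with the endomorphisms of $\wedge^\bullet C^\ast$. So $\Sy$ is the space of principal symbols, and $Q$ splits the principal symbol map in each order. In particular, $Q$ is bijective.

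Restricting to functions evaluates an endomorphism at $1\in\La$, which kills the $\theta$'s, and passing to $\D$ kills the $z$'s in a principal symbol. Hence:
\begin{itemize}
\item[(P)] If $\square\in\E$ has order at most $m$ and principal symbol $\Sigma$ in order $m$, then $p\square\in\D_m$, and its principal symbol is $\Sigma|_{z=\theta=0}$.
\end{itemize}
It follows that $pQ$ maps $\La[y]:=\La\otimes_M\Gamma(S^\bullet V)$ bijectively onto $\D$. \emph{I identify $\D$ with $\La[y]$ in this way.} Then $\D$ is graded by the order, which is the degree in $y$. For $f\in\D$ put $f^a:=\partial f/\partial y_a$.

The next lemma, the usual first order composition formula, is needed only for the explicit form of $\alpha_2$ and $\alpha_3$.

\begin{lemma}\label{comp}
Let $f,g\in\D$ be homogeneous of orders $r,s$. Modulo operators of order at most $r+s-2$,
\[
Qf\circ Qg\equiv Q\big(fg+f^a\nabla_ag+\tfrac12R^i_{ab}\,z_i\,f^ag^b\big).
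\]
\end{lemma}

\begin{proof}
The Leibniz rule gives $Qf\circ Qg\equiv\nabla_{f\otimes g}+\nabla_{f^a\otimes\nabla_ag}$, and the second term is congruent to $Q(f^a\nabla_ag)$. Let $Y_1,\ldots,Y_m\in\Gamma(V)$, with $m=r+s$. By the Ricci identity, exchanging two adjacent factors $Y_c\otimes Y_d$ lowers $\nabla_{Y_1\otimes\cdots\otimes Y_m}$ by $Q\big(R(Y_c,Y_d)\prod_{l\neq c,d}Y_l\big)$, modulo order $m-2$. Each pair is inverted by half of all permutations. Hence
\[
\nabla_{Y_1\otimes\cdots\otimes Y_m}\equiv Q\Big(Y_1\cdots Y_m+\frac12\sum_{c<d}R(Y_c,Y_d)\prod_{l\neq c,d}Y_l\Big).
\]
Apply this to $f\otimes g$. Pairs within $f$, or within $g$, contribute zero by symmetry. The mixed pairs give $\frac12R^i_{ab}z_if^ag^b$.
\end{proof}

\subsection{The Weight Filtration}
A \emph{word} is a composition of endomorphisms of $\wedge^\bullet C^\ast$ (weight $0$), operators $\nabla_Y$ with $Y$ in $V$ (weight $1$), and operators $\nabla_X$ with $X$ in $C$ (weight $2$). Let $F_w\subset\E$ consist of the operators that are locally sums of words of total weight at most $w$. Clearly
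\[
F_v\circ F_w\subset F_{v+w},\qquad\db\in F_2,\qquad F_w=0\ \text{ for }w<0 .
\]
Grade $\Sy=\bigoplus_w\Sy_w$ accordingly: $y$ has weight $1$, $z$ has weight $2$, and $\theta$ and $\La$ have weight $0$. The identity map of $C$ defines the $\La$-linear Koszul derivations
\[
\delta_0:=z_i\frac{\partial}{\partial\theta_i},\qquad\kappa_0:=\theta_i\frac{\partial}{\partial z_i}
\]
of $\Sy$, of weights $2$ and $-2$. They square to zero, and $N_0:=[\delta_0,\kappa_0]$ multiplies a monomial by its total degree in $z$ and $\theta$.

\begin{lemma}\label{wt}
One has $F_w=Q(\Sy_0\oplus\cdots\oplus\Sy_w)$. For $\square\in F_w$, let $\sigma_w\square$ be the weight $w$ component of $Q^{-1}\square$. Then:
\begin{enumerate}
\item $\delta\square\in F_{w+2}$ and $\sigma_{w+2}\delta\square=\delta_0\sigma_w\square$;
\item $p\square\in\D_w$, and its order $w$ component is $(\sigma_w\square)|_{z=\theta=0}$.
\end{enumerate}
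\end{lemma}

\begin{proof}
The statements are local. The commutator of a covariant derivative and an endomorphism is an endomorphism. The commutator of two covariant derivatives is a covariant derivative plus an endomorphism, so it lies in $F_2$. Thus, exchanging a derivative with an adjacent factor changes a word by words with fewer derivatives and no greater weight. Their weight is strictly smaller, unless both factors are derivatives along $V$.

Next, let each $X_l$ lie in $C$ or in $V$. Since $\nabla$ preserves both, \eqref{iter} shows that $\nabla_{X_1\otimes\cdots\otimes X_m}$ is the word $\nabla_{X_1}\cdots\nabla_{X_m}$ plus words with fewer derivatives and smaller weight. It follows that $Q\Sy_w\subset F_w$. It also follows that a word of weight $w$ lies in $Q\Sy_w$ up to words with fewer derivatives and weight at most $w$. Induction on the number of derivatives proves the first claim.

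As $\partial_i-\nabla_{\partial_i}$ is an endomorphism, the same remarks show that, for a monomial $\Sigma=\omega\,y_{a_1}\cdots y_{a_r}z_I\theta_J$ of weight $w$, with $I,J$ multi-indices,
\[
Q\Sigma\equiv\omega\,\nabla_{(a_1}\circ\cdots\circ\nabla_{a_r)}\circ\partial_I\circ\iota_J\pmod{F_{w-1}} .
\]
Apply $\delta$, which maps $F_{w-1}$ to $F_{w+1}$, and use \eqref{gen}. The term containing $\db\omega$ lies in $F_w$. The other terms replace one $\iota_i$ by $\partial_i$, so they add up to the right hand side for $\delta_0\Sigma$. This proves (1).

Finally, $\square\in F_w$ has order at most $w$, and its principal symbol in order $w$ is $(\sigma_w\square)|_{z=0}$. So (2) follows from (P).
\end{proof}

\subsection{The $LR_\infty$-Algebra of a Foliation}\label{LR}
The map $Q$ identifies the elements of $\Sy$ that are linear in $(\theta,z,y)$ with $\Der\La$. So every derivation is uniquely of the form $\Delta=\iota_U+\nabla_W+\nabla_Z$, with $U,W\in\La\otimes_M\Gamma(C)$ and $Z\in\X$. The maps
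\begin{equation}\label{first}
\Delta\longmapsto Z,\qquad Z\longmapsto\nabla_Z,\qquad\Delta\longmapsto(-)^\Delta\iota_W
\end{equation}
depend only on $V$. They are the projection, injection and homotopy that give the $LR_\infty$-algebra of the foliation by transfer from $\Der\La$ \cite{V1}, \cite[Subsection 2.1]{V2}. Explicitly, extend them to the DG Lie subalgebra $\La\oplus\Der\La\subset\E$ by $\id$, $\id$ and $0$ on $\La$, and form the transferred brackets $\lambda_k$ on $\La\oplus\X$. The brackets of $\X$ are the $\lambda_k(Z_1,\ldots,Z_k)$, and its anchors are
\[
\nu_k(Z_1,\ldots,Z_{k-1}|\omega)=\lambda_k(Z_1,\ldots,Z_{k-1},\omega).
\]
I take this as the definition. That \eqref{first} are contraction data will come out of the proof below.

\section{The $A_\infty$-Algebra of a Foliation}

Put $\kappa:=Q\kappa_0Q^{-1}:\E\to\E$.

\begin{proposition}\label{contr}
Lemma \ref{lap} applies to $p$ and $\kappa$. The resulting contraction data $(p,j,h)$ for $(\E,\delta)$ over $(\D,\db_{\mathcal{D}})$ are $\La$-linear, and
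\begin{gather}
h(F_w)\subset F_{w-2},\qquad\sigma_{w-2}h=N_0^{-1}\kappa_0\sigma_w\ \text{ on }F_w,\label{h}\\
jf\equiv Qf\pmod{F_{r-2}}\quad\text{for }f\in\D_r.\label{j}
\end{gather}
\end{proposition}

\begin{proof}
Clearly $\kappa^2=0$. Every term of $\kappa\square$ contains an insertion and therefore kills functions, so $p\kappa=0$. By Lemma \ref{wt}(1), $N=[\delta,\kappa]$ preserves $F_w$ and $\sigma_wN=N_0\sigma_w$.

Let $\square\in F_w\cap\ker p$. By Lemma \ref{wt}(2), $\sigma_w\square$ vanishes at $z=\theta=0$. It is therefore a sum of eigenvectors of $N_0$ with eigenvalues in $\{1,\ldots,w+n\}$. Hence
\[
(N-1)(N-2)\cdots(N-w-n)\quad\text{maps}\quad F_w\cap\ker p\quad\text{into}\quad F_{w-1}\cap\ker p .
\]
Iterating, the restriction of $N$ to $F_w\cap\ker p$ is annihilated by a polynomial with non-zero constant term. So it is bijective, and its inverse $G$ is a polynomial in $N$. Thus Lemma \ref{lap} applies, and $h=G\kappa$ satisfies \eqref{h}. Since $\kappa$ is $\La$-linear and $\delta$ is a derivation, $N$ is $\La$-linear. Hence so are $G$, $h$ and $j$.

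For $f\in\D_r$ one has $\kappa Qf=0$, so
\[
jf=(\id-GN)Qf=Qf-h\delta Qf .
\]
By \eqref{iter}, $Qf$ is locally a $\La$-linear combination of products of at most $r$ operators $\nabla_a$. By \eqref{gen}, so is $\delta Qf$. Thus $\delta Qf\in F_r$, and \eqref{j} follows from \eqref{h}.
\end{proof}

For a multilinear operation $\alpha$ on $\D$, let $\alpha^{[i]}$ be the component that changes the total order by $i$. Write $\alpha=\mathcal{O}(i)$ if all components above the $i$-th vanish.

\begin{theorem}\label{main}
The distribution $V$ and the connection $\nabla$ determine a strictly unital $A_\infty$-algebra structure $\{\alpha_k\}$ on $\D$, transferred from $\E$, with $\alpha_1=\db_{\mathcal{D}}$. The complex $\La$ is an $A_\infty$-module over it. Moreover:
\begin{enumerate}
\item $\alpha_k=\mathcal{O}(4-2k)$ for all $k\geq2$. In particular, $\alpha_k=\mathcal{O}(1-k)$ for $k\geq3$, and $\alpha_k^{[1-k]}=0$ for $k>3$.
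\item For $f,g,e\in\D$,
\begin{gather*}
\alpha_2^{[0]}(f,g)=fg,\qquad\alpha_2^{[-1]}(f,g)=f^a\nabla_ag,\\
\alpha_3^{[-2]}(f,g,e)=\tfrac12(-)^{f+g}R^i_{ab}\,f^ag^b\,\iota_ie .
\end{gather*}
\item The $LR_\infty$-algebra $(\La,\X)$ is embedded in $\D$: one has $\alpha_2(\omega,f)=\omega f$ for $\omega\in\La$, and the $\mathsf{A}\alpha_k$ restrict to the $\lambda_k$ on $\La\oplus\X$. In particular, the inclusion of $\X$ is a strict $L_\infty$-morphism, and
\[
\nu_k(Z_1,\ldots,Z_{k-1}|\omega)=(\mathsf{A}\alpha_k)(Z_1,\ldots,Z_{k-1},\omega).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{HTT} to the data of Proposition \ref{contr}. By \eqref{j}, $j=Q$ on $\D_1=\La\oplus\X$, and in particular $jp1=1$. The unit and the module structure come from Lemma \ref{compl}.

(1) Consider $k$ entries whose orders add up to $r$. I claim that $\gamma_k$ takes them to $F_{r+2-2k}$. For $k=1$ this follows from \eqref{j}. If it holds below $k$, then \eqref{rec} shows that $\beta_k$ takes them to $F_{r+4-2k}$, and \eqref{h} gives the claim for $k$. By Lemma \ref{wt}(2), $\alpha_k=p\beta_k$ takes them to $\D_{r+4-2k}$.

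(2) Let $f,g$ be homogeneous of orders $r,s$. By \eqref{j},
\[
jf\circ jg\equiv Qf\circ Qg\pmod{F_{r+s-2}} .
\]
Apply $p$ and use Lemma \ref{comp}. The term containing $z_i$ has order $r+s-1$, so by (P) its image lies in $\D_{r+s-2}$. This gives both components of $\alpha_2$.

Since $\ker p$ is a left ideal containing the image of $h$, \eqref{rec} gives
\[
\alpha_3(f,g,e)=p(B\circ je),\qquad B:=h(jf\circ jg)\in F_{r+s-2}.
\]
A monomial of weight $r+s$ and of degree at most $r+s-2$ in $(z,y)$ is at least quadratic in $z$. So, by Lemma \ref{comp},
\[
\sigma_{r+s}(jf\circ jg)=fg+\tfrac12R^i_{ab}z_if^ag^b+(\text{terms at least quadratic in }z).
\]
By \eqref{h}, the principal symbol of $B$ in order $r+s-2$ is
\[
(\sigma_{r+s-2}B)|_{z=0}=\tfrac12\theta_iR^i_{ab}f^ag^b=\tfrac12(-)^{f+g}R^i_{ab}f^ag^b\theta_i .
\]
For homogeneous $e$, the principal symbol of $je$ is multiplication by $e$. Compose the two symbols, with $\theta_i$ acting as $\iota_i$, and evaluate at $1\in\La$. By (P), the result is $\alpha_3^{[-2]}(f,g,e)$.

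(3) First, $\alpha_2(\omega,f)=p(\omega\,jf)=\omega f$. Next, $(p,j,h)$ restrict on $\La\oplus\Der\La$ to the data of Subsection \ref{LR}. This is clear for $p$. It holds for $j$ because $j=Q$ on $\D_1$, and for $h$ on $\La$ because $\La\subset F_0$. For a derivation $\Delta=\iota_U+\nabla_W+\nabla_Z$, the definition of $\kappa$ gives $\kappa\Delta=(-)^\Delta\iota_W$. By \eqref{gen}, $\delta\iota_W=(-)^W\nabla_W+\iota_{W'}$ for some $W'$. Hence $N\iota_W=\kappa\delta\iota_W=\iota_W$, and $h\Delta=G\kappa\Delta=(-)^\Delta\iota_W$, as required. Now apply Lemma \ref{compl}(3).
\end{proof}

\begin{remark}
By (1) and (2), the $\mathsf{A}\alpha_k^{[1-k]}$ are multiderivations of $\La[y]$; for $k=1$ this is the differential induced by the Bott connection. By (3), they agree with the $\lambda_k$ on generators. So they are the higher Poisson brackets that the $LR_\infty$-algebra induces on its symmetric algebra, as stated in \cite{V2}.
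\end{remark}

\begin{remark}\label{same}
The structure in Theorem \ref{main} is the one defined in \cite{V2}. There, the PBW map is $Q$, the unperturbed injection is the inclusion $\La[y]\subset\Sy$, and the unperturbed homotopy is $N_0^{-1}\kappa_0$. The perturbed injection and homotopy take values in the sum of the images of these two maps, which $Q$ carries into $\ker\kappa$. The perturbed projection is shown there to be $p$. By the uniqueness in Lemma \ref{lap}, the two sets of contraction data coincide. This comparison is not used in the proof above.
\end{remark}

\begin{remark}\label{coef}
For entries of orders $r,s,t$, the coefficient of $\alpha_3^{[-2]}$ in components is $\pm rs/2$. The arXiv version of \cite{V2} prints $2t/(t+1)$ instead. That value cannot be right, because it vanishes for $t=0$. Indeed, let $\varphi$ be a function. Since $\alpha_1y_a=0$ and $\alpha_3$ has degree $-1$, the third $A_\infty$-identity reads
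\[
\alpha_3(y_a,y_b,\db\varphi)=\alpha_2(y_a,\alpha_2(y_b,\varphi))-\alpha_2(\alpha_2(y_a,y_b),\varphi).
\]
The first term on the right is the class of $V_a\circ V_b\circ\varphi$, and the second is symmetric in $a,b$. So the part of $\alpha_3(y_a,y_b,\db\varphi)$ that is skew in $a,b$ equals $\frac12R^i_{ab}\partial_i\varphi$, in agreement with Theorem \ref{main}(2).
\end{remark}

\section*{Conclusions}

The existence of the $A_\infty$-algebra of a foliation and the bounds on its operations both follow from one fact: for the weight filtration, the leading part of $[\db,\cdot\,]$ is a Koszul differential. The same count explains why the $LR_\infty$-algebra $\X$ has no operations beyond the third. Its $k$-th bracket lowers the order by $k-1$, whereas $\alpha_k$ lowers it by at least $2k-4$, and these are compatible only for $k\leq3$. I have not treated general Lie pairs, for which see \cite{SVX}, nor the conjecture in \cite{V2} that $\D$ is universal among the enveloping algebras of $\X$.

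\end{document}
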